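\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\newcommand{\opp}{\mathbin{\bar{*}}}
\newcommand{\tr}{\mathrel{\triangleright}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\title[Plethystic inverses for every modulus and every skew shape]{The Stanley--Sundaram plethystic inverse for every modulus and every skew shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sundaram proved Stanley's conjecture that $\sum_{n\ge0}Lie_{2n+1}$ is the plethystic inverse of $\sum e_{2n+1}/\sum e_{2n}=\sum h_{2n+1}/\sum h_{2n}$. We determine the inverses of both quotients when $2$ is replaced by any modulus $k$. More generally, we attach such quotients to every skew shape, and give a subtraction-free formula for their inverses, which are therefore Schur positive. We also compute all character values of the inverse of $\sum_{n\ge0}Lie_{kn+1}$, and classify the linear combinations of Lie characteristics whose inverse has a closed form of Sundaram's type.
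\end{abstract}

\maketitle

\section{Introduction}

The symmetric group $S_n$ acts on the multilinear part of the free Lie algebra on $n$ generators. Write $Lie_n$ for the Frobenius characteristic of this module, and $h_n$, $e_n$, $p_n$ for the complete, elementary and power-sum symmetric functions. Settling a conjecture of Stanley, Sundaram \cite[Theorem 1.1]{Su1} showed that
\begin{equation}\label{SS}
\frac{\sum_{n\ge0}e_{2n+1}}{\sum_{n\ge0}e_{2n}}
=\frac{\sum_{n\ge0}h_{2n+1}}{\sum_{n\ge0}h_{2n}}
\quad\text{and}\quad \sum_{n\ge0}Lie_{2n+1}
\end{equation}
are plethystic inverses. The statement is false if $2$ is simply replaced by $k\ge3$, so each side gives its own inversion problem. We treat both.

For $m\equiv1\pmod k$, take the multilinear part of the free Lie algebra on $m$ generators, and divide it by the span of the brackets $[u,v]$ in which neither $\deg u$ nor $\deg v$ is congruent to $1$ modulo $k$. Let $Q^{(k)}_m$ be the characteristic of the resulting $S_m$-module.

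\begin{thm}\label{ModK}
For every $k\ge1$, the plethystic inverse of
\[
\frac{\sum_{n\ge0}h_{kn+1}}{\sum_{n\ge0}h_{kn}}
\qquad\text{is}\qquad \sum_{n\ge0}Q^{(k)}_{kn+1}.
\]
\end{thm}

For $k\le2$ there are no such brackets. Thus $k=2$ is Sundaram's theorem, and $k=1$ is equivalent to Thrall's decomposition of the regular representation \cite{T}. The companion result for the $e_n$ is Proposition~\ref{Restricted}.

The positivity in Theorem~\ref{ModK} does not depend on the presence of a Lie algebra. Given skew diagrams $\theta$ and $\kappa$, form $\theta\cdot\kappa$ by placing the southwest cell of $\kappa$ directly above the northeast cell of $\theta$. Form $\theta\odot\kappa$ by placing it directly to the right instead. We call these two operations \emph{joins}, and write $\square$ for a single cell.

\begin{thm}\label{Skew}
Let $\kappa$ be any skew diagram with $k\ge1$ cells, and let $*$ be either join. Let $\kappa^{*n}$ be the join of $n$ copies of $\kappa$, empty if $n=0$. Then the plethystic inverses of
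\[
\frac{\sum_{n\ge0}s_{\square*\kappa^{*n}}}{\sum_{n\ge0}s_{\kappa^{*n}}}
\qquad\text{and}\qquad
\frac{\sum_{n\ge0}(-1)^ns_{\square*\kappa^{*n}}}{\sum_{n\ge0}(-1)^ns_{\kappa^{*n}}}
\]
are respectively $\sum_{n\ge0}F_{kn+1}$ and $\sum_{n\ge0}(-1)^nF'_{kn+1}$, where $F_{kn+1}$ and $F'_{kn+1}$ are Schur positive of degree $kn+1$.
\end{thm}

Both inverses are computed, without cancellation, in Theorem~\ref{Hall}, which also allows a weighted family of shapes in place of $\kappa$. The two quotients inverted in \cite[Theorems 1.1 and 1.2]{Su1} come from a vertical domino and the join $\cdot$. Other choices of $\kappa$ give $\sum e_{kn+1}/\sum e_{kn}$ for every $k$, and the alternating sum of ribbon Schur functions along every periodic descent pattern (Corollary~\ref{Ribbons}).

Our third result inverts the other side of \eqref{SS}. The proof in \cite{Su1} uses the expression $\tanh(p_1+p_3/3+\cdots)$ for the quotient. Let us say that a series has \emph{finite rank} if it is a formal power series in finitely many series of the form $\sum_{n\ge1}c_np_n$, with $c_n\in\mathbb C$.

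\begin{thm}\label{LieSide}
\leavevmode
\begin{enumerate}
\item For every $k\ge1$, the plethystic inverse of $\sum_{n\ge0}Lie_{kn+1}$ is
\[
\sum_\lambda\frac{p_\lambda}{z_\lambda}\sum_T\wt(T).
\]
Here $\lambda$ runs over the nonempty partitions with all parts prime to $k$, and $T$ runs over the $\lambda$-trees of Definition~\ref{LambdaTree}.
\item Let $a_n\in\mathbb C$ with $a_1=1$. The plethystic inverse of $\sum_{n\ge1}a_nLie_n$ has finite rank if and only if $a_{mn}=a_ma_n$ for all $m,n$. In particular, the inverse in Part (1) has finite rank if and only if $k\le2$.
\end{enumerate}
\end{thm}

Dotsenko, Markl and Remm \cite{DMR} proved that the Lie modules of degree $1$ modulo $k$ form a Koszul operad. This implies that the terms of the inverse in Part (1) are alternately Schur positive and Schur negative. We know of no earlier formula for their character values when $k\ge3$. Besides the results of Thrall and Sundaram above, the known cases of Theorem~\ref{Skew} include the inverse of $\sum h_{kn+1}$, found by Calderbank, Hanlon and Robinson \cite{CHR}, and Sundaram's variant $Lie^{(2)}$ of the Lie series \cite{Su2}, which arises for $\kappa=\square$. Further identities for the modulus $2$ appear in \cite{AHR,El}.

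Our proof of Theorem~\ref{Skew} adapts Hall's basic commutators \cite{H} to tableaux. It uses an involution of the kind found in the inversion theorems for words \cite{CSV} and for trees \cite{P,Lo,Dr}. Dotsenko \cite[Section 4]{Do} pointed out the difficulty of extending such tree formulas to plethysm.

\section{Preliminary identities}

Our references for symmetric functions are \cite{M} and \cite{St}. Coefficients are polynomials over $\mathbb C$ in indeterminates $t_i$ of degree zero. The plethysm $f[g]$ is an algebra homomorphism in $f$ over this coefficient ring. The series $p_d[g]$ is obtained from $g$ by raising all variables, including the $t_i$, to the $d$th power. Setting $t_i=1$ is compatible with plethysm. We use the following standard facts.

\begin{prop}\label{Basic}
Let $f,g$ be series without constant term.
\begin{enumerate}
\item Plethysm is associative, and the symmetric series $p_1+(\text{higher terms})$ form a group under it.
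\item $s_{\lambda/\nu}[f+g]=\sum_\pi s_{\pi/\nu}[f]\,s_{\lambda/\pi}[g]$.
\item $s_\theta[-g]=(-1)^{|\theta|}s_{\theta'}[g]$, where $\theta'$ is the transpose of the skew diagram $\theta$.
\item If the Schur coefficients of $g$ are polynomials in the $t_i$ with nonnegative integer coefficients, the same holds for $s_\theta[g]$.
\item If $f,g$ are symmetric and all terms of $g$ have odd degree, then $\omega(f[g])=(\omega f)[\omega g]$.
\end{enumerate}
\end{prop}

We also need the classical formula (see \cite{R})
\begin{equation}\label{Brandt}
Lie_n=\frac1n\sum_{d\mid n}\mu(d)\,p_d^{\,n/d}.
\end{equation}

A \emph{signed alphabet} is a totally ordered set $\mathcal A$ in which each element $a$ has a weight $\wt(a)$, equal to plus or minus a monomial of positive degree. We call $a$ \emph{even} or \emph{odd} accordingly, and we require finitely many elements of each degree. Diagrams are drawn in English notation. A \emph{tableau} over $\mathcal A$ is a filling that increases weakly along rows and down columns, in which only even elements may repeat in a row and only odd elements may repeat in a column. Its weight is the product of the weights of its entries.

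\begin{lem}\label{Tableaux}
The total weight of the tableaux of shape $\theta$ over $\mathcal A$ is $s_\theta\big[\sum_{a\in\mathcal A}\wt(a)\big]$.
\end{lem}

\begin{proof}
For a monomial $z$, the value $s_\theta[z]$ is $z^{|\theta|}$ on horizontal strips and zero otherwise. By Proposition~\ref{Basic}(3), $s_\theta[-z]$ is $(-z)^{|\theta|}$ on vertical strips and zero otherwise. In a fixed degree we may assume that $\mathcal A$ is finite, and apply Proposition~\ref{Basic}(2) repeatedly.
\end{proof}

The \emph{first} cell of a skew diagram is the leftmost cell of its bottom row, and the \emph{last} cell is the rightmost cell of its top row. In either join of $\theta$ and $\kappa$, the only adjacency between the two pieces is between the last cell of $\theta$ and the first cell of $\kappa$. The entries $a,b$ of these two cells must satisfy
\begin{equation}\label{Junction}
\begin{aligned}
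&a>b,\ \text{ or }\ a=b\text{ is odd},&&\text{in }\theta\cdot\kappa;\\
&a<b,\ \text{ or }\ a=b\text{ is even},&&\text{in }\theta\odot\kappa.
\end{aligned}
\end{equation}
These conditions are complementary, which gives the familiar rule
\begin{equation}\label{Product}
s_\theta\,s_\kappa=s_{\theta\cdot\kappa}+s_{\theta\odot\kappa}.
\end{equation}

Fix a join $*$, and let $\opp$ be the other one. Fix a family $(\kappa_i)_{i\in I}$ of nonempty skew diagrams, with finitely many members of each size; repetitions are allowed. For each $i$ choose $b_i\in\{t_i,-t_i\}$. For a sequence $\mathbf i=(i_1,\dots,i_n)$ in $I$, with $n\ge0$, put $b_{\mathbf i}=b_{i_1}\cdots b_{i_n}$. Summing over all such sequences, define
\begin{equation}\label{DefPhi}
\Phi=\frac{\sum_{\mathbf i}b_{\mathbf i}\,s_{\square*\kappa_{i_1}*\cdots*\kappa_{i_n}}}
{\sum_{\mathbf i}b_{\mathbf i}\,s_{\kappa_{i_1}*\cdots*\kappa_{i_n}}}.
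\end{equation}
The empty sequence contributes $p_1$ to the numerator and $1$ to the denominator. The next identity is a form of the inversion in \cite{CSV}.

\begin{prop}\label{Expansion}
We have $\Phi=\sum_{\mathbf i}(-1)^nb_{\mathbf i}\,s_{\square\opp\kappa_{i_1}\opp\cdots\opp\kappa_{i_n}}$.
\end{prop}

\begin{proof}
Multiply this sum by the denominator of \eqref{DefPhi}, and collect the pairs of sequences whose concatenation is a given $\mathbf i$. For $0\le j\le n$, let $\theta_j$ be obtained from $\square,\kappa_{i_1},\dots,\kappa_{i_n}$ by using $\opp$ for the first $j$ joins and $*$ for the rest. By \eqref{Product}, the collected terms add up to $b_{\mathbf i}$ times
\[
\sum_{j=0}^{n-1}(-1)^j(s_{\theta_j}+s_{\theta_{j+1}})+(-1)^ns_{\theta_n}=s_{\theta_0}.
\]
This is the term of the numerator indexed by $\mathbf i$.
\end{proof}

\section{Proofs of Theorem~\ref{ModK} and Theorem~\ref{Skew}}

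Throughout this section we use finitely many variables $x_1,\dots,x_r$, with $r$ arbitrary. Congruences are modulo $k$.

Let $\cL=\bigoplus_{m\ge1}\cL_m$ be the free complex Lie algebra on $x_1,\dots,x_r$. Let $\cM$ be the subalgebra generated by all $\cL_m$ with $m\not\equiv1$.

\begin{lem}\label{Subalgebra}
The multigraded Hilbert series of the vector space $\cL/\cM$ is
\[
Q=\sum_{n\ge0}Q^{(k)}_{kn+1}(x_1,\dots,x_r).
\]
\end{lem}

\begin{proof}
Let $J$ be the sum of the spaces $[\cL_a,\cL_b]$ with $a,b\not\equiv1$ and $a+b\equiv1$. The space $J\oplus\bigoplus_{m\not\equiv1}\cL_m$ lies in $\cM$ and contains its generators. To see that it is a subalgebra, only the brackets $[J,\cL_c]$ with $c\equiv0$ need checking. For these the Jacobi identity gives
\[
[[\cL_a,\cL_b],\cL_c]\subseteq[\cL_{a+c},\cL_b]+[\cL_a,\cL_{b+c}]\subseteq J.
\]
So this space equals $\cM$. Now $\cL_m/\cM_m$ is a homogeneous polynomial functor of $\cL_1$. By Schur--Weyl duality its character is the Frobenius characteristic of its multilinear part, which is $Q^{(k)}_m$ if $m\equiv1$ and zero otherwise.
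\end{proof}

Write $\cL(Y)$ for the free Lie algebra on a set $Y$. Lazard's elimination theorem \cite[Section 0.3]{R} says that for $y\in Y$, the elements $(\ad y)^jz$, with $z\in Y\setminus\{y\}$ and $j\ge0$, freely generate a subalgebra complementary to $\mathbb Cy$. Calling their set $Y'$, we have $\cL(Y)=\mathbb Cy\oplus\cL(Y')$.

\begin{proof}[Proof of Theorem~\ref{ModK}]
Fix $N$, and start with $Y_0=\{x_1,\dots,x_r\}$. As long as $Y_{i-1}$ has an element $y_i$ whose degree is at most $N$ and congruent to $1$, eliminate it to obtain $Y_i$. All elements produced are multihomogeneous, and
\[
\cL=\mathbb Cy_1\oplus\cdots\oplus\mathbb Cy_i\oplus\cL(Y_i).
\]
The $y_i$ are linearly independent and of degree at most $N$, so the process stops, say at $Y_l$.

Since every $y_i$ has degree congruent to $1$, the subalgebra $\cL(Y_l)$ contains $\cL_m$ for all $m\not\equiv1$. Hence it contains $\cM$. On the other hand, all elements of $Y_l$ of degree at most $N$ lie in $\cM$. Thus $\cL(Y_l)$ and $\cM$ agree up to degree $N$. Let $\wt(y)$ be the monomial recording the multidegree of $y$. Lemma~\ref{Subalgebra} shows that $\sum_i\wt(y_i)$ agrees with $Q$ up to degree $N$.

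Put $\wt(Y)=\sum_{y\in Y}\wt(y)$. The description of $Y_i$ gives
\begin{equation}\label{Step}
1-\wt(Y_i)=1-\frac{\wt(Y_{i-1})-\wt(y_i)}{1-\wt(y_i)}
=\frac{1-\wt(Y_{i-1})}{1-\wt(y_i)}.
\end{equation}
Therefore, up to degree $N$,
\[
1-\wt(Y_l)=(1-p_1)\prod_{i=1}^l\frac1{1-\wt(y_i)}=(1-p_1)\sum_{j\ge0}h_j[Q].
\]
The left side has no term of degree $kn+1\le N$ with $n\ge0$. As $N$ is arbitrary, the right side has no term of any degree $kn+1$. All terms of $h_j[Q]$ have degree at least $j$ and congruent to $j$, and $h_0[Q]=1$. Extracting the degrees $kn+1$ thus gives
\[
\sum_{n\ge0}h_{kn+1}[Q]-p_1\sum_{n\ge0}h_{kn}[Q]=0.
\]
The theorem follows from Proposition~\ref{Basic}(1).
\end{proof}

For even $k$, Proposition~\ref{Basic}(5) now shows that the inverse of $\sum e_{kn+1}/\sum e_{kn}$ is $\sum\omega Q^{(k)}_{kn+1}$. The following description holds for both parities.

\begin{prop}\label{Restricted}
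Let $\mathcal R$ be the free restricted Lie algebra over $\mathbb F_2$ on $x_1,\dots,x_r$. Let $\mathcal N$ be the restricted subalgebra generated by its components of degree not congruent to $1$. The multigraded Hilbert series of $\mathcal R/\mathcal N$ is the plethystic inverse of $\sum_{n\ge0}e_{kn+1}/\sum_{n\ge0}e_{kn}$, evaluated at $x_1,\dots,x_r$.
\end{prop}

\begin{proof}
We use restricted elimination (see \cite{BKS}). In characteristic $2$ it states that, in the free restricted Lie algebra on $Y$, the elements $y^2$, $z$ and $[y,z]$, for $z\in Y\setminus\{y\}$, freely generate a restricted subalgebra complementary to $\mathbb F_2y$. Run the preceding proof with this elimination step. Equation \eqref{Step} becomes
\[
1-\wt(Y_i)=\big(1-\wt(Y_{i-1})\big)\big(1+\wt(y_i)\big).
\]
The rest of the argument is unchanged, with $e_j$ in place of $h_j$ and the Hilbert series of $\mathcal R/\mathcal N$ in place of $Q$.
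\end{proof}

A formal character in characteristic $2$ need not be Schur positive. For this one, positivity is a case of Theorem~\ref{Skew}, to which we now turn. We keep the data $*$, $\kappa_i$, $b_i$ of \eqref{DefPhi}. For elements $a,b$ of a signed alphabet, write $a\tr b$ if they satisfy the condition in \eqref{Junction} for the join $\opp$.

\begin{defn}\label{HallTree}
We construct a signed alphabet $\cH=\bigsqcup_{d\ge1}\cH_d$ of \emph{Hall trees} by induction on the degree $d$. The set $\cH_1$ consists of the even letters $x_1,\dots,x_r$, each of which is its own weight. Each $\cH_d$ is given an arbitrary total order. We set $\cH_1<\cH_2<\cdots$ if $*$ is $\odot$, and $\cH_1>\cH_2>\cdots$ otherwise.

A \emph{block} $\tau$ is an index $i\in I$ together with a tableau of shape $\kappa_i$ whose entries are Hall trees. Its degree is the sum of the degrees of its entries, and its weight is $b_i$ times the product of their weights. Let $\tau^-$ and $\tau^+$ be the entries in its first and last cells.

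For $d\ge2$, the set $\cH_d$ consists of the pairs $(u,\tau)$, with $u$ a Hall tree, $\tau$ a block and $\deg u+\deg\tau=d$, such that
\begin{enumerate}
\item[(H1)] $u\tr\tau^-$;
\item[(H2)] if $u$ is itself a pair $(u',\sigma)$, then $\sigma^+\tr\tau^-$ is false.
\end{enumerate}
The weight of $(u,\tau)$ is $\wt(u)\wt(\tau)$.
\end{defn}

Each $\cH_d$ is finite, and its definition involves only smaller degrees. The order was chosen so that, for either join,
\begin{equation}\label{Degree}
\deg a>\deg b\ \Longrightarrow\ a\tr b\ \Longrightarrow\ \deg a\ge\deg b.
\end{equation}

\begin{defn}\label{Admissible}
Let $\mathbf i=(i_1,\dots,i_n)$ with $n\ge1$, and let $D$ be a filling of
\[
\square\opp\kappa_{i_1}*\kappa_{i_2}*\cdots*\kappa_{i_n}
\]
by positive integers. Let $D_0$ be the entry of the initial cell $\square$. For $l\ge1$, let $D_l$ be the sum of the entries of the piece $\kappa_{i_l}$, and let $D_l^-$ be the entry of its first cell. We call $D$ \emph{admissible} if
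\begin{enumerate}
\item along rows and down columns, $D$ increases weakly if $*$ is $\odot$, and decreases weakly otherwise;
\item $D_1^-=D_0$, and $D_l^-<D_0+D_1+\cdots+D_{l-1}$ for $2\le l\le n$.
\end{enumerate}
By (1), the set $D^{-1}(j)$ of cells containing $j$ is a skew diagram.
\end{defn}

\begin{thm}\label{Hall}
Let $F=\sum_{d\ge1}F_d$ be the plethystic inverse of the quotient $\Phi$ in \eqref{DefPhi}, with $F_d$ of degree $d$.
\begin{enumerate}
\item $F(x_1,\dots,x_r)=\sum_{u\in\cH}\wt(u)$.
\item We have $F_1=p_1$, and for $d\ge2$,
\begin{equation}\label{Recurrence}
F_d=\sum_{\mathbf i\ne\emptyset}b_{\mathbf i}\sum_D\ \prod_{j<d}s_{D^{-1}(j)}[F_j],
\end{equation}
where $D$ runs over the admissible fillings for $\mathbf i$ whose entries sum to $d$.
\item If $b_i=t_i$ for all $i$, then the coefficient in $F$ of every monomial in the $t_i$ is Schur positive.
\end{enumerate}
\end{thm}

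\begin{proof}
Put $W=\sum_{u\in\cH}\wt(u)$. A \emph{chain} is a sequence $(u;\tau_1,\dots,\tau_n)$, $n\ge0$, of a Hall tree and $n$ blocks such that
\[
u\tr\tau_1^-,\quad\tau_1^+\tr\tau_2^-,\quad\dots,\quad\tau_{n-1}^+\tr\tau_n^-.
\]
By Proposition~\ref{Expansion} and Lemma~\ref{Tableaux},
\begin{equation}\label{ChainSum}
\Phi[W]=\sum_{\text{chains}}(-1)^n\wt(u)\wt(\tau_1)\cdots\wt(\tau_n).
\end{equation}

Call a chain \emph{contractible} if $n\ge1$ and $(u,\tau_1)$ is a Hall tree. Call it \emph{expandable} if $u$ is a pair $(u',\sigma)$, and either $n=0$ or $\sigma^+\tr\tau_1^-$. By (H1) and (H2), every chain is of exactly one of these two types, except for those in which $n=0$ and $u$ is a letter.

Send a contractible chain to $\big((u,\tau_1);\tau_2,\dots,\tau_n\big)$. If $n\ge2$, then \eqref{Degree} gives
\[
\deg(u,\tau_1)>\deg\tau_1^+\ge\deg\tau_2^-,
\]
and hence $(u,\tau_1)\tr\tau_2^-$. So the image is a chain, and it is expandable. Conversely, send an expandable chain to $(u';\sigma,\tau_1,\dots,\tau_n)$. This is a chain by condition (H1) for $u$, and it is contractible. The two maps are mutually inverse, and they reverse the sign of the summand in \eqref{ChainSum}. It follows that $\Phi[W]=x_1+\cdots+x_r$. Applying $F$ to both sides proves Part (1).

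For Part (2), a Hall tree of degree at least $2$ can be written uniquely as $u_m$, where $m\ge1$, $u_0$ is a letter, and $u_j=(u_{j-1},\sigma_j)$ for $1\le j\le m$. By (H1) and \eqref{Degree} we have $\deg u_{j-1}\ge\deg\sigma_j^-$, with equality for $j=1$. Take the largest $j$ for which equality holds, and put $u=u_{j-1}$ and $(\tau_1,\dots,\tau_n)=(\sigma_j,\dots,\sigma_m)$. Then
\begin{enumerate}
\item[(a)] $u\tr\tau_1^-$, while $\tau_{l-1}^+\tr\tau_l^-$ is false for $2\le l\le n$;
\item[(b)] $\deg\tau_1^-=\deg u$, while $\deg\tau_l^-<\deg u+\deg\tau_1+\cdots+\deg\tau_{l-1}$ for $2\le l\le n$.
\end{enumerate}

Conversely, let $u$ be any Hall tree, and let $\tau_1,\dots,\tau_n$ be blocks satisfying (a) and (b). If $u=(u',\sigma)$, then $\deg\sigma^+<\deg u=\deg\tau_1^-$, so $\sigma^+\tr\tau_1^-$ is false by \eqref{Degree}. Hence $(u,\tau_1)$ is a Hall tree. We may then attach $\tau_2,\dots,\tau_n$ in turn: (H1) follows from (b) and \eqref{Degree}, and (H2) follows from (a). Thus Hall trees of degree at least $2$ are in weight-preserving bijection with the sequences satisfying (a) and (b).

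Condition (a) says that $u,\tau_1,\dots,\tau_n$ form a tableau over $\cH$ of the shape in Definition~\ref{Admissible}. Replace each entry by its degree. Condition (b) says that the resulting filling $D$ is admissible. For fixed admissible $D$, adjacent entries of different degrees are automatically in the correct strict order. So choosing the tableau amounts to choosing, independently for each $j$, a tableau of shape $D^{-1}(j)$ over $\cH_j$. Lemma~\ref{Tableaux} and Part (1) now give \eqref{Recurrence}.

Part (3) follows from \eqref{Recurrence} by induction on $d$, using Proposition~\ref{Basic}(4).
\end{proof}

For $Lie_n$ itself, decompositions of the same kind as \eqref{Recurrence} were obtained from Lazard elimination by St\"ohr \cite{Sto}.

\begin{proof}[Proof of Theorem~\ref{Skew}]
Apply Theorem~\ref{Hall} to the single shape $\kappa$, and set its indeterminate equal to $1$, so that $b=\pm1$. All Hall trees then have degree congruent to $1$. For $b=1$ the assertion is Part (3).

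For $b=-1$, write the term of degree $km+1$ of the inverse as $(-1)^mF'_{km+1}$. Consider a summand of \eqref{Recurrence} with $n$ copies of $\kappa$, in which the cell $c$ has entry $km_c+1$. Its degree is $km+1$, where $m=n+\sum_cm_c$. By Proposition~\ref{Basic}(3), it equals $(-1)^m$ times a product of plethysms of skew Schur functions with functions $F'_j$ of smaller degree. Hence $F'_{km+1}$ is Schur positive by induction.
\end{proof}

For the quotients modulo $k$, the recurrence takes the following form.

\begin{cor}\label{QRec}
For $d>1$ with $d\equiv1$, we have
\[
Q^{(k)}_d=\sum s_{(m_{d_0}-1,\,1)}\big[Q^{(k)}_{d_0}\big]\prod_{j>d_0}h_{m_j}\big[Q^{(k)}_j\big].
\]
The sum is over $n\ge1$ and the sequences $d_0=d_1\le d_2\le\cdots\le d_{kn}$ of positive integers congruent to $1$, with sum $d$, such that $d_{kl+1}<d_0+\cdots+d_{kl}$ for $1\le l<n$. Here $m_j$ is the number of terms equal to $j$. The terms of the inverse of $\sum e_{kn+1}/\sum e_{kn}$ satisfy the same recurrence, with $s_{(2,1^{m-2})}$ and $e_m$ in place of $s_{(m-1,1)}$ and $h_m$.
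\end{cor}

\begin{proof}
Use Theorem~\ref{ModK}, and take $\kappa=(k)$ with the join $\odot$ in \eqref{Recurrence}. The shapes to be filled are the hooks $(kn,1)$. For the last statement take $\kappa=(1^k)$ with the other join; the shapes are then the hooks $(2,1^{kn-1})$ rotated by a half turn.
\end{proof}

For example, when $k\ge3$,
\begin{align*}
Q^{(k)}_{k+1}&=s_{(k,1)},\qquad\qquad Q^{(k)}_{2k+1}=s_{(2k,1)}+s_{(k-1,1)}s_{(k,1)},\\
Q^{(k)}_{3k+1}&=s_{(3k,1)}+s_{(2k-1,1)}s_{(k,1)}+s_{(k-1,1)}Q^{(k)}_{2k+1}+s_{(k-2,1)}h_2[s_{(k,1)}].
\end{align*}
For $k=3$ the dimensions are $3$, $216$ and $69174$. Since $Q^{(k)}_{k+1}$ has dimension $k$ while $Lie_{k+1}$ has dimension $k!$, the literal analogue of \eqref{SS} fails for every $k\ge3$.

A word $w$ in the two steps ``up'' and ``right'' determines a ribbon $\theta(w)$ with $|w|+1$ cells.

\begin{cor}\label{Ribbons}
The following series have Schur positive plethystic inverses.
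\begin{enumerate}
\item $\sum_{n\ge0}(-1)^ns_{\theta(w^n)}$, for every nonempty word $w$.
\item The quotients
\[
\frac{\sum_{m\ge0}a_mh_{m+1}}{\sum_{m\ge0}a_mh_m}
\qquad\text{and}\qquad
\frac{\sum_{m\ge0}a_me_{m+1}}{\sum_{m\ge0}a_me_m},
\]
whenever $\sum_{m\ge0}a_mz^m=\big(1-\sum_{m\ge1}c_mz^m\big)^{-1}$ with nonnegative integers $c_m$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), write $\theta(w)=\square\opp\kappa$, the join being determined by the first step of $w$. By Proposition~\ref{Expansion}, the series is the first quotient of Theorem~\ref{Skew}. For (2), apply Theorem~\ref{Hall}(3) to the family with $c_m$ rows of length $m$ and the join $\odot$, or with $c_m$ columns of length $m$ and the other join. Then set all $t_i=1$.
\end{proof}

\begin{remark}
In the sum of Proposition~\ref{Expansion}, one might hope to let each $\kappa_i$ be attached by its own join. Theorem~\ref{Hall}(3) is false in that generality. Take two single cells, attached by $\odot$ with weight $t_1$ and by $\cdot$ with weight $t_2$. By \eqref{Product}, the alternating sum equals $A/(1+t_2A)$, where $A=\sum_{n\ge1}(t_2-t_1)^{n-1}h_n$. In one variable $x$ its inverse $F$ satisfies $A[F]=x/(1-t_2x)$. Solving gives
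\[
F=x+t_1x^2+t_1t_2x^3+(t_1^3-t_1^2t_2+t_1t_2^2)x^4+\cdots,
\]
which has a negative coefficient.
\end{remark}

\section{Proof of Theorem~\ref{LieSide}}

Let $L=\sum_{n\ge1}a_nLie_n$ with $a_n\in\mathbb C$ and $a_1=1$, and let $G$ be its plethystic inverse. Put
\[
y_j=p_j[G],\qquad\partial_n=n\frac{\partial}{\partial p_n},\qquad
A_d(z)=\sum_{m\ge1}a_{dm}z^{m-1},\qquad B_d(z)=\frac{A_d(z)}{A_1(z)}.
\]
Both parts of the theorem come from one system of differential equations.

\begin{prop}\label{System}
If $j\nmid n$, then $\partial_ny_j=0$. If $j\mid n$, then
\begin{equation}\label{Derivative}
\partial_ny_j=\frac{j}{A_1(y_j)}\sum\ \prod_{l=1}^s\big(-\mu(d_l)B_{d_l}(y_{j_l})\big).
\end{equation}
The sum is over all chains of divisors $j=j_0\mid j_1\mid\cdots\mid j_s=n$, with $s\ge0$, whose ratios $d_l=j_l/j_{l-1}$ exceed $1$.
\end{prop}

\begin{proof}
The series $y_j$ involves only $p_j,p_{2j},\dots$, which proves the first claim. Apply $p_j$ to the equation $L[G]=p_1$. By \eqref{Brandt} the result is
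\[
\sum_{d,m\ge1}\frac{\mu(d)\,a_{dm}}{dm}\,y_{jd}^{\,m}=p_j.
\]
Fix $n$, and put $c_j=A_1(y_j)\,(\partial_ny_j)/j$ for $j\mid n$. Applying $\partial_n$ and dividing by $j$ gives
\[
\sum_{d\mid(n/j)}\mu(d)B_d(y_{jd})\,c_{jd}=\delta_{j,n}.
\]
Since $B_1=1$, we get $c_n=1$, and $c_j=-\sum_{d\mid(n/j),\,d>1}\mu(d)B_d(y_{jd})c_{jd}$ for $j<n$. Iterating yields \eqref{Derivative}.
\end{proof}

For $d$ prime to $k$, let $\rho(d)$ be the integer determined by
\[
0\le\rho(d)<k,\qquad d\,(\rho(d)+1)\equiv1\pmod k.
\]

\begin{defn}\label{LambdaTree}
Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ have all parts prime to $k$. A \emph{$\lambda$-tree} is a rooted plane tree on the vertices $1,\dots,\ell$, with labels increasing away from the root, decorated as follows. Each vertex $v$ carries a number $\varepsilon\in\{0,1\}$ and a chain of divisors $j_0\mid j_1\mid\cdots\mid j_s=\lambda_v$, with $s\ge0$, whose ratios $d_l=j_l/j_{l-1}$ exceed $1$. We call $j_0$ the \emph{level} of $v$, and require that
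\begin{enumerate}
\item the root has level $1$;
\item the children of $v$, from left to right, are $k\varepsilon$ vertices of level $j_0$, followed by $\rho(d_l)$ vertices of level $j_l$ for $l=1,\dots,s$.
\end{enumerate}
The weight of $v$ is $(-1)^{\varepsilon+s}j_0\,\mu(d_1)\cdots\mu(d_s)$. The weight of the tree is the product of the weights of its vertices.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{LieSide}]
For Part (1), let $a_n$ be $1$ if $n\equiv1\pmod k$, and $0$ otherwise. Then $A_d(z)=z^{\rho(d)}/(1-z^k)$ if $d$ is prime to $k$, and $A_d=0$ otherwise. If $n$ is not prime to $k$, every chain from $1$ to $n$ has a ratio not prime to $k$. Hence $\partial_nG=0$, and $p_n$ does not occur in $G$. If $n$ is prime to $k$ and $j\mid n$, then \eqref{Derivative} reads
\begin{equation}\label{Rule}
\partial_ny_j=j\,(1-y_j^k)\sum\ \prod_{l=1}^s\big(-\mu(d_l)\,y_{j_l}^{\rho(d_l)}\big).
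\end{equation}

The coefficient of $p_\lambda/z_\lambda$ in $G=y_1$ is the constant term of $\partial_{\lambda_\ell}\cdots\partial_{\lambda_1}y_1$. To compute it, regard a factor $y_j$ as a vacant position of level $j$, starting from one vacant root position of level $1$. By the Leibniz rule, $\partial_{\lambda_v}$ chooses a vacant position, in which we place the vertex $v$. By \eqref{Rule}, it then chooses a chain ending in $\lambda_v$ and a term $(-y_j^k)^\varepsilon$ of $1-y_j^k$. This multiplies the coefficient by the weight of $v$, and creates the vacant child positions prescribed in Definition~\ref{LambdaTree}. The $y_j$ have no constant term, so exactly the outcomes with no vacant position contribute. These are the $\lambda$-trees, each obtained once.

For Part (2), suppose that $G=\phi(Z_1,\dots,Z_N)$, where $\phi$ is a power series and each $Z_i$ is linear in the power sums. By the chain rule, the series $\partial_nG$ span a space of dimension at most $N$ over $\mathbb C$. Let $q$ be a prime. Only the chain $1\mid q\mid\cdots\mid q^m$ contributes to $\partial_{q^m}y_1$ in \eqref{Derivative}. Since $y_j[L]=p_j$, we obtain
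\[
\big(A_1(G)\,\partial_{q^m}G\big)[L]=B_q(p_q)B_q(p_{q^2})\cdots B_q(p_{q^m}).
\]
If $B_q$ were not constant, the $m$th product would depend on $p_{q^m}$ while the earlier ones do not. The products would then be linearly independent, a contradiction. Thus $B_q=a_q$, which says that $a_{qm}=a_qa_m$ for all $m$. As $q$ was any prime, $a_{mn}=a_ma_n$ for all $m,n$.

The converse is the calculation of \cite[Proposition 3.1]{Su1} with weights inserted. Assume $a_{mn}=a_ma_n$ for all $m,n$, and put $g(z)=\sum_{m\ge1}a_mz^m/m$ and $Z=\sum_{j\ge1}a_jp_j/j$. By \eqref{Brandt},
\[
Z[L]=\sum_{j,d\ge1}\frac{a_{jd}\,\mu(d)}{jd}\,g(p_{jd})
=\sum_{n\ge1}\frac{a_n}{n}\,g(p_n)\sum_{d\mid n}\mu(d)=g(p_1).
\]
Hence $G=g^{\langle-1\rangle}(Z)$, where $g^{\langle-1\rangle}$ is the compositional inverse of $g$, and $G$ has finite rank.

Finally, the sequence in Part (1) satisfies $a_{mn}=a_ma_n$ when $k\le2$. When $k\ge3$ it has $a_{k-1}=0$ and $a_{(k-1)^2}=1$.
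\end{proof}

For example, let $k=3$ and $\lambda=(2,2)$. There is one $\lambda$-tree: its root carries the chain $1\mid2$ and has a single child, of level $2$. Its weight is $2$, in agreement with the term $-Lie_4=(p_2^2-p_1^4)/4$ of the inverse.

\begin{cor}\label{Tangent}
Suppose that $\lambda$ has $\ell$ parts, and that every prime dividing a part of $\lambda$ is congruent to $1$ modulo $k$. The coefficient of $p_\lambda/z_\lambda$ in the plethystic inverse of $\sum_{n\ge0}Lie_{kn+1}$ vanishes unless $\ell=km+1$ for some $m\ge0$. In that case it is $(-1)^m$ times the number of increasing plane trees on $\ell$ vertices in which every vertex has $0$ or $k$ children.
\end{cor}

\begin{proof}
Every ratio $d$ has $\rho(d)=0$, so all vertices have level $1$, and the chains do not affect the shape of the tree. The sum of $(-1)^s\mu(d_1)\cdots\mu(d_s)$ over the chains from $1$ to $\lambda_v$ is the value at $\lambda_v$ of the Dirichlet inverse of $\mu$, which is $1$. What remains is a factor $-1$ for each vertex with $k$ children.
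\end{proof}

For $k=2$ the hypothesis holds for all partitions into odd parts, and the trees are counted by the tangent numbers. This recovers the expansion of $\tanh(p_1+p_3/3+\cdots)$ used in \cite{Su1}, whose coefficients are, up to sign, Foulkes' character values \cite{F}.

Two questions remain. The sum in Theorem~\ref{LieSide}(1) has signs, and for $k\ge3$ we have not found a subtraction-free Schur expansion of that inverse. Also, the recurrence \eqref{Recurrence} involves plethysms, so it does not by itself give a tableau rule for the individual Schur coefficients in Theorem~\ref{Skew}.

\end{document}
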